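# Free Galois groups in dimension two: beyond a theorem of Harbater

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $R$ be a two-dimensional noetherian domain, henselian along a prime ideal $I$. Assume that $R/I$ has dimension $\le 1$ and is of finite type over $\mathbb Z$ or over a separably closed field. We prove the Bogomolov–Positselski conjecture for the fraction field $K$ of $R$, and we show that the maximal abelian extension of $K(\mu_\infty)$ has a free absolute Galois group. This analogue of Shafarevich's conjecture applies to $\mathbb Z[[x]]$, to $\mathbb Z_p[[x]]$, and to all strictly henselian noetherian local domains of dimension 2. We also show that the absolute Galois group of $K$ need not be quasi-free, even when $R$ is local, regular and excellent.

**Résumé**

Nous démontrons la conjecture de Bogomolov–Positselski, ainsi qu'un analogue de celle de Chafarevitch, pour les corps de fractions d'une classe d'anneaux henséliens de dimension 2. Cette classe contient $\mathbb Z[[x]]$, $\mathbb Z_p[[x]]$ et tous les anneaux locaux noethériens intègres strictement henséliens de dimension 2. Un exemple montre que le groupe de Galois absolu d'un tel corps n'est pas toujours quasi-libre.

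*AMS classification:* 12E30, 12G10, 13J15, 14F20.

## 1 Introduction

Shafarevich's conjecture predicts that the absolute Galois group of $\mathbb Q^{\mathrm{ab}}$ is a free profinite group. Harbater proved a local counterpart in dimension two:

**Theorem 1.1.** [13] *Let $k$ be a separably closed field and let $K$ be the fraction field of $k[[x,y]]$. Then the absolute Galois group of $K^{\mathrm{ab}}$ is free.* □

The proof has two halves. The group is projective by an argument of Colliot-Thélène, Ojanguren and Parimala [6], which uses resolution of singularities and applies to primes different from the residue characteristic. It is quasi-free because $G_K$ is, by a theorem of Harbater and Stevenson [14].

Pop [19] extended Theorem 1.1 to other strictly henselian local domains of dimension 2. His rings are excellent and equicharacteristic. They also satisfy a condition ensuring that $\operatorname{card}(K)$ primes of height one split completely in each finite Galois extension of $K$.

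As far as I know, the question has remained open in mixed characteristic, for non-local rings such as $\mathbb Z[[x]]$, and for general equicharacteristic strictly henselian rings. We answer it in all these cases.

Call $(R,I)$ an *admissible pair* if $R$ is a noetherian domain of dimension 2, henselian along the prime ideal $I$, and if $R/I$ has dimension $\le 1$ and is of finite type over $\mathbb Z$ or over a separably closed field. Here are some examples:

- any henselian noetherian local domain of dimension 2 with finite or separably closed residue field, with its maximal ideal;
- $(\mathscr O[[x]],(x))$, where $\mathscr O$ is the ring of integers of a number field, or $\mathscr O=k[y]$ with $k$ separably closed;
- the $p$-adic completion of $\mathbb Z[y]$, with $I=(p)$.

An *admissible field* is a finite extension $K$ of the fraction field of such a ring $R$. For a prime $\ell$, let $K_\ell$ be the field obtained by adjoining to $K$ all $\ell^n$-th roots of its elements, for all $n$. We prove that for every admissible field $K$:

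- $\operatorname{cd}_\ell(K_\ell)\le 1$ for every prime $\ell$ (Theorem 2.4);
- the absolute Galois group of $K(\mu_\infty)^{\mathrm{ab}}$ is free, of the same rank as $G_K$ (Theorem 4.2).

The first statement is Bogomolov's conjecture [3], in the form that Positselski [20] gave it for arbitrary fields. We prove it only for admissible fields. In the second statement, $K(\mu_\infty)=K$ when $R$ is strictly henselian and equicharacteristic. Thus Theorem 1.1 holds for *every* such noetherian domain of dimension 2. In general the roots of unity cannot be omitted (4.2.1).

The second half of the earlier proofs is false in this generality. We construct an excellent, strictly henselian, regular local ring of dimension 2 over $\overline{\mathbb Q}$ for which $G_K$ is not quasi-free (Theorem 5.1). The reason is that too few primes split in a certain quadratic extension. We therefore do not count split primes. We show instead that $K(\mu_\infty)$ has as many cyclic extensions as it has finite extensions, and that this suffices for the commutator subgroup.

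### 1.2 Outline

Cohomological dimension is treated in §2. The finite extensions of an admissible field are counted in §3. In §4 we prove a statement on commutator subgroups of profinite groups and deduce the freeness theorem. The counterexample occupies §5, which can be read on its own.

### 1.3 Notation and conventions

The absolute Galois group of a field $F$ is $G_F$, and algebraic extensions are taken in a fixed algebraic closure. Cohomology is étale unless otherwise stated. The residue field of a point $z$ is $\kappa(z)$. The superscripts $\mathrm h$ and $\mathrm{sh}$ denote henselization and strict henselization.

If a ring is henselian along an ideal $I$, it is henselian along any smaller ideal, and any integral algebra over it is henselian along the ideal generated by $I$. We use these facts without comment.

A *finite split embedding problem* for a profinite group $G$ consists of a finite semidirect product $H\rtimes A$ and a continuous surjection $\alpha:G\to A$. It is *nontrivial* if $H\ne1$. A *solution* is a continuous surjection $G\to H\rtimes A$ lifting $\alpha$.

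Let $m$ be an infinite cardinal. The group $G$ is *quasi-free of rank $m$* if every nontrivial finite split embedding problem has exactly $m$ solutions. It is free of rank $m$ if and only if it is quasi-free of rank $m$ and has cohomological dimension $\le1$ [14, Theorem 2.1].

## 2 Cohomological dimension

In this section $\ell$ is a prime number and $\Lambda=\mathbb Z/\ell$.

**Lemma 2.1.**

(1) *Let $K$ be a field. Every valuation of an algebraic extension of $K_\ell$ has $\ell$-divisible value group.*

(2) *Let $V$ be a valuation ring with $\ell$-divisible value group, in which $\ell$ is invertible. Then $H^q(\operatorname{Frac}V^{\mathrm{sh}},\Lambda)=0$ for $q>0$.*

*Proof.* (1) Let $\Gamma$ be the value group and $\Gamma_0$ that of $K$. Then $\Gamma_0[1/\ell]\subset\Gamma\subset\Gamma_0\otimes\mathbb Q$. So $\Gamma$ is an extension of a torsion group without $\ell$-torsion by an $\ell$-divisible group.

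(2) The absolute Galois group of $\operatorname{Frac}V^{\mathrm{sh}}$ is the inertia group. Its wild part has order prime to $\ell$ because $\ell$ is invertible. Its tame quotient has order prime to $\ell$ because the value group is $\ell$-divisible. □

We first deal with the case where $\ell$ is invertible. Passing to the limit over all models takes the place of the resolution of singularities used in [6].

**Proposition 2.2.** *Let $A$ be a strictly henselian noetherian local domain of dimension $\le2$ in which $\ell$ is invertible. Let $M$ be an algebraic extension of $\operatorname{Frac}A$ all of whose valuations have $\ell$-divisible value group. Then $H^2(M,\Lambda)=0$.*

*Proof.* A *model* is an integral projective $A$-scheme $Y$ with a dominant $A$-morphism $j_Y:\operatorname{Spec}M\to Y$. Models form a cofiltered system. We claim that
$$\varinjlim_Y H^2(Y,\Lambda)\xrightarrow{\ \sim\ }H^2(M,\Lambda).\tag{2.2.1}$$
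Let $\mathscr F_Y$ denote either $(j_{Y*}\Lambda)/\Lambda$ or $R^qj_{Y*}\Lambda$ for a fixed $q>0$. By the Leray spectral sequence, it is enough to show that $\varinjlim_Y H^a(Y,\mathscr F_Y)=0$ for all $a$.

The sheaf $\mathscr F_Y$ is a filtered union of subsheaves generated by finitely many sections over quasi-compact étale $Y$-schemes. So we need only show that such a section $s\in\mathscr F_Y(U)$ has image zero in $\mathscr F_{Y'}(U\times_YY')$ for some model $Y'$ over $Y$.

Suppose it does not. The supports of the images of $s$ then form an inverse system of nonempty spaces, compact for the constructible topology. Choose a point of the limit, and compatible geometric points above it.

The union of the corresponding local rings of the models is a valuation ring $V$ of $M$, because every element of $M$ defines a morphism from some model to $\mathbb P^1_A$. The colimit of their strict henselizations is $V^{\mathrm{sh}}$. Hence the colimit of the stalks of $R^qj_{Y'*}\Lambda$ is $H^q(\operatorname{Frac}V^{\mathrm{sh}},\Lambda)$. This group is $\Lambda$ for $q=0$, and it is zero for $q>0$ by 2.1 (2). So the germ of $s$ vanishes on some model, a contradiction. This proves (2.2.1).

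Now let $Y$ be a model and $Y_0$ its closed fibre. The dimension inequality gives $\dim Y\le2$, so $\dim Y_0\le1$. Identify $\Lambda$ with $\mu_\ell$. We have $H^2(Y,\mu_\ell)=H^2(Y_0,\mu_\ell)$ by proper base change. The latter group is $\operatorname{Pic}(Y_0)/\ell$, since $Y_0$ is proper of dimension $\le1$ over a separably closed field. Finally, $\operatorname{Pic}(Y)\to\operatorname{Pic}(Y_0)$ is surjective, since $A$ is henselian and $\dim Y_0\le1$ [11, 21.9.12].

Every class in $H^2(Y,\mu_\ell)$ thus comes from a line bundle, and vanishes at the generic point. We conclude by (2.2.1). □

When $\ell$ is not invertible we use perfectoid rings, as Česnavičius did for the purity of the Brauer group [4]. We need two results.

- **(Fujiwara–Gabber** [1, Theorem 6.11]**.)** Let $B$ be henselian along $\ell$, with $\ell$-adic completion $\widehat B$. A torsion sheaf on $\operatorname{Spec}B[1/\ell]$ has the same cohomology as its inverse image on $\operatorname{Spec}\widehat B[1/\ell]$.
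- **(Bhatt–Scholze** [2, Theorem 11.1]**.)** Let $P$ be a perfectoid ring for the prime $\ell$. Every sheaf of $\Lambda$-modules on $\operatorname{Spec}P[1/\ell]$ has zero cohomology in degrees $\ge2$.

**Proposition 2.3.** *Let $S$ be a domain of characteristic zero with fraction field $M$. Assume that:*

(i) *the local rings of $S[1/\ell]$ are valuation rings with $\ell$-divisible value groups;*

(ii) *$S$ is integral over a subring $B$ that is henselian along $\ell$, contains a compatible system of $\ell$-power roots of $\ell$, and has surjective Frobenius on $B/\ell B$.*

*Then $H^2(M,\Lambda)=0$.*

*Proof.* Let $j:\operatorname{Spec}M\to\operatorname{Spec}S[1/\ell]$ be the inclusion. By (i) and 2.1 (2) we have $Rj_*\Lambda=\Lambda$. Integral morphisms have no higher direct images. So $H^2(M,\Lambda)$ is the $H^2$ of a sheaf of $\Lambda$-modules on $\operatorname{Spec}B[1/\ell]$, and therefore of a sheaf on $\operatorname{Spec}\widehat B[1/\ell]$.

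Since Frobenius is surjective, each $t\in B/\ell B$ has a lift to $\widehat B$ with a compatible system of $\ell$-power roots. These lifts define a homomorphism $P\to\widehat B$, where $P$ is the $\ell$-adic completion of
$$\mathbb Z_\ell[\ell^{1/\ell^\infty}]\,[X_t^{1/\ell^\infty}:t\in B/\ell B].$$
The ring $P$ is perfectoid. The homomorphism is surjective modulo $\ell$, hence surjective. So $\operatorname{Spec}\widehat B[1/\ell]$ is closed in $\operatorname{Spec}P[1/\ell]$, and the theorem of Bhatt and Scholze applies. □

**Theorem 2.4.** *If $K$ is an admissible field, then $\operatorname{cd}_\ell(K_\ell)\le1$ for every prime $\ell$.*

### 2.5 Proof of 2.4: reductions and the local case

The case $\ell=\operatorname{char}K$ is classical [21, II.2.2], so we exclude it. Cohomological dimension does not increase in algebraic extensions, so we may assume that $K=\operatorname{Frac}R$ for an admissible pair $(R,I)$. It suffices to show that $H^2(M,\Lambda)=0$ for every finite extension $M$ of $K_\ell$.

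Let $S$ be the integral closure of $R$ in $M$. Let $R_\infty\subset S$ be the subring generated by the $\ell$-power roots of the elements of $R$. It is generated by $\ell$-th powers, so Frobenius is surjective on $R_\infty/\ell R_\infty$. The same then holds for every ind-étale $R_\infty$-algebra and for its quotients.

We shall use the following consequence of the Krull–Akizuki theorem. The integral closure of a noetherian domain of dimension $\le1$ in an algebraic extension of its fraction field is a filtered union of Dedekind domains or fields. Its local rings are therefore valuation rings.

**2.5.1. The case $\ell\in I$.** Here $K$ has characteristic zero. Every maximal ideal of $R$ contains $\ell$, so $\dim R[1/\ell]\le1$. Proposition 2.3 applies to $S$ with $B=R_\infty$, and gives the result.

**Lemma 2.5.2.** *Let $\mathfrak n$ be a maximal ideal of $S$, and let $S'$ be $S_{\mathfrak n}^{\mathrm h}$ or $S_{\mathfrak n}^{\mathrm{sh}}$. Then $H^2(\operatorname{Frac}S',\Lambda)=0$.*

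*Proof.* The ring $S'$ is a normal domain whose fraction field is algebraic over $K_\ell$, so 2.1 (1) applies to this field. Put $\mathfrak m=\mathfrak n\cap R$. Let $A$ be the image in $S'$ of $R_{\mathfrak m}^{\mathrm h}$, respectively $R_{\mathfrak m}^{\mathrm{sh}}$. Then $A$ is a noetherian local domain of dimension $\le2$, and $S'$ is integral over $A$.

Suppose $\ell\in\mathfrak m$. Then $\dim A[1/\ell]\le1$, which gives condition (i) of 2.3 for $S'$. For condition (ii), take for $B$ the image of the henselization, respectively strict henselization, of $R_\infty$ at $\mathfrak n\cap R_\infty$.

Suppose $\ell\notin\mathfrak m$. For $S_{\mathfrak n}^{\mathrm{sh}}$ we apply 2.2. The field $R/\mathfrak m$ is finite or separably closed, and its algebraic extension $\kappa(\mathfrak n)$ contains $\mu_{\ell^\infty}$. So $G_{\kappa(\mathfrak n)}$ has order prime to $\ell$. Restriction from $\operatorname{Frac}S_{\mathfrak n}^{\mathrm h}$ to $\operatorname{Frac}S_{\mathfrak n}^{\mathrm{sh}}$ is therefore injective on $H^2(-,\Lambda)$. □

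If $R/I$ is a field, then $S$ is local and henselian, and the lemma finishes the proof.

### 2.6 Proof of 2.4: the remaining case

We now assume that $\dim R/I=1$ and $\ell\notin I$. Then $I$ has height one. Put $Z=\operatorname{Spec}S/IS$, and let $j:\operatorname{Spec}M\to\operatorname{Spec}S$ be the inclusion. Since $S$ is normal, $j_*\Lambda=\Lambda$. Let $\mathscr H^q$ be the restriction of $R^qj_*\Lambda$ to $Z$. Its geometric stalk at $z$ is $H^q(\operatorname{Frac}S_z^{\mathrm{sh}},\Lambda)$.

For a henselian pair, restriction to the closed subscheme does not change the cohomology of torsion sheaves (Gabber [10]). The Leray spectral sequence therefore reads
$$E_2^{a,q}=H^a(Z,\mathscr H^q)\ \Longrightarrow\ H^{a+q}(M,\Lambda).$$

**2.6.1. The term $E_2^{0,2}$.** If $z$ lies over the generic point of $\operatorname{Spec}R/I$, then $S_z$ is a valuation ring in which $\ell$ is invertible. By 2.1, the stalks of $\mathscr H^1$ and $\mathscr H^2$ at $z$ vanish. The other points of $Z$ are closed, and $\mathscr H^2$ vanishes there by 2.5.2. So $\mathscr H^2=0$.

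**2.6.2. The term $E_2^{1,1}$.** We have just seen that $\mathscr H^1$ vanishes on the generic fibre of $Z\to\operatorname{Spec}R/I$. It is therefore the direct sum of the direct images of its restrictions to the closed fibres. These fibres are affine of dimension zero, so their underlying spaces are profinite. Hence it suffices to show that
$$H^1\bigl(\kappa(z),H^1(\operatorname{Frac}S_z^{\mathrm{sh}},\Lambda)\bigr)=0$$
for every closed point $z$. The field $\kappa(z)$ has cohomological dimension $\le1$. By the Hochschild–Serre spectral sequence, this group is then a subquotient of $H^2(\operatorname{Frac}S_z^{\mathrm h},\Lambda)$, which is zero by 2.5.2. So $E_2^{1,1}=0$.

**2.6.3. The term $E_2^{2,0}$.** It follows that $H^2(S,\Lambda)\to H^2(M,\Lambda)$ is surjective. A primitive $\ell$-th root of unity in $S$ defines a morphism $\Lambda\to\mathbb G_m$, which identifies $H^2(M,\Lambda)$ with $\operatorname{Br}(M)[\ell]$. It remains to see that $H^2(S,\mathbb G_m)$ has no $\ell$-torsion.

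The torsion subgroup of $H^2(S,\mathbb G_m)$ is the Brauer group of Azumaya algebras, since $\operatorname{Spec}S$ is affine [9]. That group is unchanged by reduction modulo a henselian ideal [22]. So it is enough to treat $H^2(Z,\mathbb G_m)$.

The scheme $Z$ is a limit of affine noetherian schemes of dimension $\le1$. These have Nisnevich cohomological dimension $\le1$ [15, §1], so $H^2_{\mathrm{Nis}}(Z,\mathbb G_m)=0$. A henselian local ring has trivial Picard group, and its $H^2(-,\mathbb G_m)$ is the Brauer group of its residue field. Comparing the two topologies, we obtain an injection
$$H^2(Z,\mathbb G_m)\hookrightarrow\prod_{z\in Z}\operatorname{Br}\kappa(z).$$

For closed $z$ we have $\operatorname{Br}\kappa(z)=0$. For any other $z$, the field $\kappa(z)$ has characteristic $\ne\ell$. It is either algebraic over $\mathbb Q(\mu_{\ell^\infty})$, or of transcendence degree one over a field whose absolute Galois group has order prime to $\ell$. In both cases $\operatorname{cd}_\ell\kappa(z)\le1$ [21, II.3.3 and II.4.2], so $\operatorname{Br}\kappa(z)$ has no $\ell$-torsion. This proves Theorem 2.4. □

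## 3 Counting finite extensions

**Notation 3.1.** Let $(R,I)$ be an admissible pair. For a finite extension $L$ of $\operatorname{Frac}R$, let $R_L$ be the integral closure of $R$ in $L$. By the theorems of Mori and Nagata [17, (33.10) and (33.12)], $R_L$ is a normal noetherian domain of dimension 2. Moreover, $\operatorname{Spec}R_L\to\operatorname{Spec}R$ has finite fibres and finite residue field extensions.

Fix such an extension $K$, and let $\mathscr P$ be the set of primes of height one of $R_K$. Let $m$ be the supremum of the following cardinals:

- $\aleph_0$ and $\operatorname{card}\mathscr P$;
- $\operatorname{card}\kappa(\mathfrak p)$, for those $\mathfrak p\in\mathscr P$ whose residue characteristic is positive.

**Remark 3.1.1.** All residue fields of $R/I$ have cardinality $\le m$. This is clear if $R/I$ is of finite type over $\mathbb Z$. If it is of finite type over a separably closed field $k$, they have the cardinality of $k$, and we must check that $\operatorname{card}\mathscr P\ge\operatorname{card}k$.

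Choose a maximal ideal $\mathfrak n$ of height 2 in $R_K$, and a system of parameters $a,b$ at $\mathfrak n$. Let $\lambda$ run through a set of representatives of $\kappa(\mathfrak n)$. Each element $a+\lambda b$ lies in a prime of height one contained in $\mathfrak n$, and no such prime contains two of them.

**Lemma 3.2.** *Let $A$ be a noetherian ring, henselian along an ideal $J$, with $\operatorname{card}(A/J)\le m$. Up to isomorphism, there are at most $m$ finite $A$-algebras that are étale outside $V(J)$.*

*Proof.* Each $A/J^n$ has cardinality $\le m$. By the Löwenheim–Skolem theorem, the ring $A$ has an elementary substructure $A_0$ of cardinality $\le m$ containing a finite set of generators of $J$ and representatives of all the $A/J^n$. Let $J_0\subset A_0$ be the ideal with these generators.

We have $\mathfrak aA\cap A_0=\mathfrak a$ for every finitely generated ideal $\mathfrak a$ of $A_0$. So $A_0$ is noetherian and $A_0/J_0^n=A/J^n$ for all $n$. The pair $(A_0,J_0)$ is henselian, since this property is expressed by first-order sentences in the generators.

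Elkik's theorem [7, Théorème 5] says that, for a noetherian henselian pair, base change to the completion is an equivalence on finite algebras that are étale outside the closed subscheme. Our two pairs have the same completion. So all the algebras in question come from finite $A_0$-algebras, and there are at most $m$ of these. □

**Proposition 3.3.** *The field $K$ has at most $m$ finite separable extensions.*

*Proof.* For each finite set $\Sigma\subset\mathscr P$ of primes of residue characteristic zero, choose $f_\Sigma\in K$ of valuation 1 at every member of $\Sigma$. Put $K_{\Sigma,n}=K(f_\Sigma^{1/n})$ if $\Sigma\ne\emptyset$, and $K_{\emptyset,n}=K$. There are at most $m$ such fields.

Let $L/K$ be Galois of degree $n$. Let $\Sigma$ be the set of primes in $\mathscr P$ of residue characteristic zero that ramify in $L$, and put $K'=K_{\Sigma,n}$. The algebra $R_{LK'}$ is finite over $R_{K'}$. By Abhyankar's lemma, it is étale above every prime of height one and residue characteristic zero.

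Let $\mathfrak b\subset R_{K'}$ be the radical ideal of its non-étale locus, and put $J=I\mathfrak b$. Then $R_{K'}$ is henselian along $J$. A minimal prime over $J$ either contains $I$, or has height one and positive residue characteristic. In both cases its residue field has cardinality $\le m$. Since $R_{K'}$ is noetherian, $\operatorname{card}(R_{K'}/J)\le m$.

The ring $R_{K'}$ has at most $m$ primes of height one. It has at most $m$ primes of height two, since each of them is minimal over a sum of two primes of height one. So there are at most $m$ possible pairs $(K',J)$. By 3.2, there are at most $m$ possible fields $LK'$. Each of these has finitely many subfields containing $K$. □

**Proposition 3.4.** *Assume that $m$ is uncountable. Then $F=K(\mu_\infty)$ has at least $m$ cyclic extensions of prime degree.*

*Proof.* The group $\operatorname{Gal}(F/K)$ has countably many open subgroups. So the restriction maps from $K$ to $F$ on $H^1(-,\mu_\ell)$ and $H^1(-,\mathbb Z/p)$ have countable kernels. It therefore suffices to bound each uncountable cardinal in the definition of $m$ by the size of a group $K^\times/K^{\times\ell}$ with $\ell\ne\operatorname{char}K$, or of the Artin–Schreier group $K/\wp K$.

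Let $\ell\ne\operatorname{char}K$. A class in $K^\times/K^{\times\ell}$ has valuation prime to $\ell$ at only finitely many members of $\mathscr P$, and every member occurs for some class. This deals with $\operatorname{card}\mathscr P$.

Let $\mathfrak p\in\mathscr P$ have residue characteristic $p>0$ and uniformizer $\pi$. Let $a$ run through representatives of $\kappa(\mathfrak p)$ in the local ring at $\mathfrak p$.

If $\operatorname{char}K=p$, the elements $a/\pi$ are distinct modulo $\wp K$, because their differences have simple poles. If $\operatorname{char}K=0$, the elements $1+a\pi$ are distinct modulo $K^{\times p}$. Indeed, a $p$-th power that is congruent to 1 modulo $\pi$ is congruent to 1 modulo $\pi^2$. □

## 4 Commutator subgroups

Harbater showed that the commutator subgroup of a quasi-free group is quasi-free [13]. We need the same conclusion under a weaker hypothesis. The proof uses twisted wreath products, a device taken from Haran's diamond theorem [12].

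**Proposition 4.1.** *Let $m$ be an infinite cardinal and $G$ a profinite group. Assume that:*

(i) *every finite split embedding problem for $G$ has a solution;*

(ii) *$G$ has at most $m$ open subgroups;*

(iii) *$G$ has at least $m$ open normal subgroups of prime index.*

*Then the closed commutator subgroup $N$ of $G$ is quasi-free of rank $m$.*

*Proof.* Consider a nontrivial problem for $N$, given by $\alpha:N\to A$ and $H\rtimes A$. Every continuous homomorphism from $N$ to a finite group is trivial on $N\cap U$ for some open normal subgroup $U$ of $G$. By (ii), there are thus at most $m$ solutions. Suppose that there are fewer.

Choose an open normal subgroup $U\subset G$ such that $\alpha(N\cap U)=1$. By (iii), we may assume that $\Gamma=G/U$ differs from its commutator subgroup $\Gamma'$. Choose also, for each solution, an open normal subgroup of $G$ whose intersection with $N$ lies in its kernel. Let $D$ be the intersection of $U$ and of all these subgroups. Then
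$$\text{every solution is trivial on }N\cap D.\tag{4.1.1}$$

Fewer than $m$ open subgroups contain $D$. By (iii), there is an open normal subgroup $V$ of prime index that does not contain $D$. Put $C=G/V$, so that $G/(U\cap V)=\Gamma\times C$. Choose $s\in D\smallsetminus V$. Its image in $\Gamma\times C$ is an element $\sigma\ne1$ of $C$.

The image of $N$ in $\Gamma\times C$ is $\Gamma'$, and $\alpha$ factors through a surjection $\bar\alpha:\Gamma'\to A$. In this way $\Gamma'$ acts on $H$. Consider the group
$$M=\{\varphi:\Gamma\times C\to H\mid \varphi(\gamma g)=\gamma\cdot\varphi(g)\ \text{ for }\gamma\in\Gamma',\ g\in\Gamma\times C\}.$$
The group $\Gamma\times C$ acts on it by $(g\varphi)(g')=\varphi(g'g)$. Put $W=M\rtimes(\Gamma\times C)$. By (i), the map $G\to\Gamma\times C$ lifts to a surjection $\psi:G\to W$. We have $\psi(N)=[W,W]\subset M\rtimes\Gamma'$. The formula
$$\varepsilon(\varphi,\gamma)=(\varphi(1),\bar\alpha(\gamma))$$
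defines a homomorphism $\varepsilon:M\rtimes\Gamma'\to H\rtimes A$. The composite $\beta=\varepsilon\circ\psi|_N$ lifts $\alpha$.

Fix $\tau\in\Gamma\smallsetminus\Gamma'$. For $h\in H$, let $\varphi_h\in M$ be the function supported on $\Gamma'$ with $\varphi_h(1)=h$. The commutator $w_h=\varphi_h\cdot(\tau\varphi_h)^{-1}$ lies in $M\cap\psi(N)$, and
$$w_h(1)=h,\qquad w_h(\sigma)=1.$$
The first equality shows that the image of $\beta$ contains $H$. So $\beta$ is a solution.

Now take $h\ne1$, and $n\in N$ with $\psi(n)=w_h$. Write $\psi(s)=\varphi\sigma$ with $\varphi\in M$. Then
$$\beta(sns^{-1})=\varphi(1)\,w_h(\sigma)\,\varphi(1)^{-1}=1,\qquad\text{whereas}\qquad\beta(n)=h.$$
But $sns^{-1}n^{-1}$ lies in $N\cap D$, since both subgroups are normal. This contradicts (4.1.1). □

**Theorem 4.2.** *Let $K$ be an admissible field, and let $m$ be as in 3.1. The absolute Galois group of $K(\mu_\infty)^{\mathrm{ab}}$ is a free profinite group of rank $m$, and $m$ is also the rank of $G_K$.*

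*Proof.* Put $F=K(\mu_\infty)$. We check the hypotheses of 4.1 for $G_F$.

The fraction field of a domain that is henselian along a nonzero ideal is large [19], and algebraic extensions of large fields are large [18]. So $F$ is large.

The fraction field of a Krull domain of dimension $\ge2$ is Hilbertian (Weissauer [8, Theorem 15.4.6]). Abelian extensions of Hilbertian fields are Hilbertian (Kuyk [8, Theorem 16.11.3]). Applying these results to $R_K$ and to $F/K$, we see that $F$ is Hilbertian.

Over a large Hilbertian field, every finite split embedding problem has a solution (Pop [18]). This is (i).

Condition (ii) follows from 3.3. Condition (iii) follows from 3.4 if $m$ is uncountable. If $m=\aleph_0$, it follows from (i), applied to the groups $(\mathbb Z/2)^r$. Together with 3.3, this also shows that $G_K$ has exactly $m$ open subgroups. As $K$ is Hilbertian, $G_K$ is not finitely generated, so its rank is $m$.

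By 4.1, $G_{F^{\mathrm{ab}}}$ is quasi-free of rank $m$. For $\ell\ne\operatorname{char}K$, Kummer theory gives $K_\ell\subset F^{\mathrm{ab}}$, so $\operatorname{cd}_\ell(F^{\mathrm{ab}})\le1$ by 2.4. For $\ell=\operatorname{char}K$ this inequality always holds. The criterion recalled in 1.3 now shows that $G_{F^{\mathrm{ab}}}$ is free of rank $m$. □

**Remarks 4.2.1.** (1) For $R=\mathbb Z[[x]]$ and $R=\mathbb Z_p[[x]]$, the rank is $2^{\aleph_0}$, since the residue field at $(p)$ is $\mathbb F_p((x))$.

(2) For $K=\operatorname{Frac}\mathbb Z[[x]]$, the group $G_{K^{\mathrm{ab}}}$ is not even projective. The $x$-adic valuation has residue field $\mathbb Q$, so its ramification index in $K^{\mathrm{ab}}$ is at most 2. The henselization of $K^{\mathrm{ab}}$ is thus discretely valued with residue field $\mathbb Q^{\mathrm{ab}}$, and its Brauer group is nonzero.

**Corollary 4.3.** *Let $R$ be an equicharacteristic, strictly henselian, noetherian local domain of dimension 2, with fraction field $K$. Then $G_{K^{\mathrm{ab}}}$ is free.* □

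## 5 A Galois group that is not quasi-free

In this section $k=\overline{\mathbb Q}$ and $T=k[[x,y]]$.

**Theorem 5.1.** *There is an excellent, strictly henselian, regular local ring $R$ with $k[x,y]\subset R\subset T$ and completion $T$, whose fraction field $K$ has the following properties:*

(1) *$K$ has uncountably many quadratic extensions;*

(2) *only countably many Galois extensions of $K$ with group $\mathfrak S_3$ contain $K(\sqrt x)$.*

*In particular, $G_K$ is not quasi-free of any rank.*

The construction adapts the method by which Colbert [5] and Loepp and Michaelsen [16] enlarge a local ring without changing its spectrum. Here each step adds exactly one prime.

Call a ring $A$ with $k[x,y]\subset A\subset T$ *good* if it is noetherian and local with maximal ideal $(x,y)A$. Such a ring is regular of dimension 2 with completion $T$. In particular it is factorial, and $A=T\cap\operatorname{Frac}A$.

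**Lemma 5.2.** *Let $A$ be a countable good ring. There is $u\in y+x^2T$ such that:*

(a) *$u$ is coprime in $T$ to every nonzero element of $A$;*

(b) *for every $P\in A[U]$ with $P(0)\ne0$, the element $P(u)$ is the product of a nonzero element of $A$ and a unit of $T$.*

*Proof.* Enumerate these polynomials as $P_0,P_1,\dots$, constants included. We construct coprime nonzero elements $u_i,c_i$ of $A$ with $x\mid c_i$, starting from $u_0=y$ and $c_0=x^2$.

Suppose $u_i$ and $c_i$ are given. A prime element of $A$ divides $u_i+\lambda c_i$ for at most one $\lambda\in k$. So we can choose $\lambda$ such that $u_{i+1}=u_i+\lambda c_i$ is coprime to $P_i(0)$ and $P_i(u_{i+1})\ne0$. Put
$$c_{i+1}=x\,c_i\,P_i(u_{i+1}).$$
This element is coprime to $u_{i+1}$, because $P_i(u_{i+1})\equiv P_i(0)\pmod{u_{i+1}}$.

The sequence $(u_i)$ converges to some $u\in T$, with $u\equiv u_i\pmod{c_iT}$ for all $i$. Hence $P_i(u)\in P_i(u_{i+1})(1+xT)$, which is (b).

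Moreover, $u-u_{i+1}$ lies in $x\cdot(u_{i+1},P_i(0))T$. By Nakayama's lemma,
$$(u,P_i(0))T=(u_{i+1},P_i(0))T.$$
The right-hand side contains a power of the maximal ideal. So $u$ is coprime to $P_i(0)$, which is (a). □

**Lemma 5.3.** *With $A$ and $u$ as in 5.2, the ring $A'=T\cap\operatorname{Frac}A[u]$ is countable and good. Up to units, its prime elements are those of $A$, together with $u$.*

*Proof.* By (b), every nonzero element of $\operatorname{Frac}A[u]$ can be written $au^n\epsilon$, with $a\in\operatorname{Frac}A$, $n\in\mathbb Z$ and $\epsilon\in T^\times$. Then $\epsilon$ is a unit of $A'$. By (a), the element belongs to $T$ if and only if $a\in A$ and $n\ge0$. So $A'$ is a factorial local ring with the stated prime elements.

Applying (b) to $U-y$ gives $u\in(x,y)A'$. So the maximal ideal of $A'$ is $(x,y)A'$.

A non-principal prime ideal $\mathfrak q$ of $A'$ contains two non-associated prime elements. It then contains two coprime elements of $A$. This is clear if both primes come from $A$. If they are $u$ and $q\in A$, write $u-q=a\epsilon$ using (b); then $a$ and $q$ are coprime. In either case $\mathfrak q$ contains $x$ and $y$, so it is maximal.

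All prime ideals of $A'$ are thus finitely generated, and $A'$ is noetherian by Cohen's theorem. □

### 5.4 Proof of 5.1

Start from $A_0=k[x,y]_{(x,y)}$ and define $A_\nu$ for ordinals $\nu\le\omega_1$. The ring $A_{\nu+1}$ is obtained from $A_\nu$ by 5.3, with a new prime element $u_\nu$. At limit ordinals we take the union.

Such a union is good. Indeed, it is local and factorial with maximal ideal generated by $x$ and $y$. Any two non-associated prime elements lie in an earlier ring, so the ideal they generate contains a power of $(x,y)$. Cohen's theorem applies as before.

Put $B=A_{\omega_1}$. Up to units, its prime elements are the countably many primes of $A_0$ and the $u_\nu$. All of them are squarefree in $T$. The formal fibres of $B$ are therefore regular, hence geometrically regular since the characteristic is zero. So the regular local ring $B$ is excellent.

Let $R=B^{\mathrm h}$. This ring is excellent, regular and strictly henselian, with completion $T$. The $u_\nu$ are pairwise non-associated regular parameters of $R$. So the fields $K(\sqrt{u_\nu})$ are distinct, which proves (1).

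Put $z=\sqrt x$, $L=K(z)$ and $R'=R[z]$, and let $\sigma$ generate $\operatorname{Gal}(L/K)$. The ring $R'$ is regular and strictly henselian, with parameters $z,y$. It is therefore factorial, and its units are cubes. Thus $L^\times/L^{\times3}$ is the $\mathbb F_3$-vector space with basis the primes of height one of $R'$, and $\sigma$ permutes this basis.

Each of these primes lies over a prime of height one of $B$, and only finitely many lie over a given one. Since $u_\nu\equiv y\pmod{z^4}$ in the completion, $u_\nu$ is a regular parameter of $R'$. So exactly one prime lies over $(u_\nu)$, and $\sigma$ fixes it.

Consequently $\sigma$ moves only countably many basis vectors, and its eigenspace for $-1$ in $L^\times/L^{\times3}$ is countable. As $\mu_3\subset K$, Kummer theory identifies the extensions in (2) with the lines in this eigenspace. This proves (2).

The split embedding problem $\mathbb Z/2\to1$ thus has uncountably many solutions, while $\mathfrak S_3\to\operatorname{Gal}(L/K)$ has only countably many. So $G_K$ is not quasi-free. □

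**Remark 5.4.1.** For this field, the commutator subgroup of $G_K$ is nevertheless free of rank $\aleph_1$, by Theorem 4.2.
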